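# Private Learning of Neural Networks and Semi-Algebraic Classes with Log-Star Dependence on the Domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a concept class with $d$ real parameters in which the label of each example is determined by the signs of $s$ polynomials of degree $\ell$ in the parameters. We show that, over any finite domain $\mathcal X$, such a class can be learned to error $\alpha$ under $(\varepsilon,\delta)$-differential privacy from $\tilde O\big(d^{2.5}\log(2s\ell)\log^*|\mathcal X|/(\alpha\varepsilon)\big)$ examples. For ReLU networks with $d$ parameters and $L$ layers the bound is $\tilde O\big(d^{2.5}L\log^*|\mathcal X|/(\alpha\varepsilon)\big)$. The learner is proper, it extends to the agnostic setting, and its dependence on $|\mathcal X|$ is optimal up to lower-order factors. Bounds of this form were known for halfspaces and their Boolean combinations, and were recently shown to fail for general classes of small VC dimension.

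The known geometric learners need the set of good parameters to be convex. We need only a bound on its number of connected components. Our main tool adapts the shifted exponential mechanism of Gao and Sheffet. It selects, without revealing it, a component that persists between a deep region and a shallow one. On this component, choosing the next parameter reduces to a one-dimensional interior point problem.

## 1 Introduction

Classifiers are often trained on records that belong to individuals, and differential privacy [DMNS06] limits what a trained classifier can reveal about any one of them. A basic question is how many additional examples this protection costs. Every finite class $\mathcal H$ can be learned privately from $O(\log|\mathcal H|)$ examples [KLNRS08]. For a class with real parameters, however, this quantity grows with the bit length of the inputs, whereas the non-private sample complexity does not. Some growth is unavoidable, but it can be extremely slow: for thresholds over a finite domain $\mathcal X$ the answer is $\tilde\Theta(\log^*|\mathcal X|)$ [BNSV15, ALMM19, CLNSS23].

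For halfspaces in $\mathbb R^d$, a sequence of works [BMNS19, KMST20, NTY25, KT26] has reached $\tilde O(d^{2.5}\log^*|\mathcal X|)$. Such results led to the *log-star conjecture*: every class is privately learnable from a number of examples polynomial in its VC dimension and in the $\log^*$ of its Littlestone dimension [Yan25, NST26]. Stemmer and Tsfadia [ST26] refuted the conjecture with specially constructed classes. This leaves open the case of the classes that motivate much of learning theory. *Do $\mathrm{poly}(d)\cdot\log^*|\mathcal X|$ examples suffice for neural networks, and more generally for every class with $d$ real parameters that is evaluated by a polynomial-size arithmetic program?* We prove that they do.

Our approach is based on *depth*. Each record $z$ is satisfied by a set $A_z\subseteq\mathbb R^d$ of parameters. Given a dataset $P$, the depth of $\theta$ is the number of records that $\theta$ satisfies, and the region $D_P(\kappa)$ consists of all parameters of depth at least $\kappa$. The halfspace learners fix one coordinate of $\theta$ at a time. They rely on convexity, which ensures that a value lying between two good values is also good. For a neural network this fails, since the good parameters may form exponentially many separate components. It is also unsafe to simply pick one of the components, because a single record can cut one component into exponentially many.

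We resolve this with an idea that Gao and Sheffet [GS20] used to approximate convex hulls. The depth regions of neighboring datasets interlace. Gao and Sheffet compare the volumes of the Tukey regions $D_P(\kappa+r)$ and $D_P(\kappa-r)$, and exponentially favor depths at which the two remain comparable for a large $r$. They prove privacy by matching each outcome on one dataset to a *shifted* outcome on its neighbor. We keep the symmetric window and the shifted matching, and replace volume by topology: we sample a connected component of $D_P(\kappa-r)$ that meets $D_P(\kappa+r)$, with weight exponential in $r$. The cost is logarithmic in the following quantity.

**Definition 1.** A *slice* is a set $F_y=\{\theta\in\mathbb R^d:(\theta_1,\dots,\theta_i)=y\}$, where $0\le i\le d$ and $y\in\mathbb R^i$. The *pattern* of $\theta$ on records $z_1,\dots,z_n$ is the vector $(\mathbf 1[\theta\in A_{z_j}])_{j\le n}$. The family $\{A_z\}$ has *cell number* $K=K(n)$ if, for any $n$ records, every slice can be partitioned into at most $K$ connected sets with a constant pattern on each. It has *cell exponent* $\Lambda\ge1$ if $\ln K(n)\le\Lambda\ln(2n)$ for all $n$.

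**The Setting: Real Parameters and a Finite Domain.** Records come from a finite set $\mathcal Z$. For a class $\{h_\theta:\mathcal X\to\{0,1\}\}_{\theta\in\mathbb R^d}$ we take $\mathcal Z=\mathcal X\times\{0,1\}$ and $A_{(x,b)}=\{\theta:h_\theta(x)=b\}$. We assume no margin, no bound on the parameters, and nothing about the distribution. We study sample complexity only, and our algorithms are not computationally efficient. Throughout, $\alpha,\beta,\varepsilon,\delta\in(0,\frac12)$, and $\log^*$ is taken to be at least $1$. The notation $\tilde O$ hides factors polylogarithmic in $d,\Lambda,1/\alpha,1/\beta,1/\varepsilon,1/\delta$ and $\log^*|\mathcal X|$.

**Detailed Contribution and Organization.** Section 2 collects background and bounds the cell exponent of the classes we consider. The remaining sections proceed as follows.

- In Section 3 we give the mechanism that selects a component. Its output is not private. We show that it can nonetheless precede any private computation that is insensitive to shrinking the component.
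- In Section 4 we use it to maximize *any* low-sensitivity objective whose regions have at most $K$ components in each slice. This extends private quasi-concave optimization at an additive cost proportional to $\ln K$. The error here is exponential in $\log^*|\mathcal Z|$.
- In Section 5 we treat objectives that count satisfied records, and make the error nearly linear in $\log^*|\mathcal Z|$.
- In Section 6 we derive applications to finite-precision parameters, real-valued losses and sigmoid networks.

Together these steps give our main result.

**Theorem 2.** *Let $\{h_\theta\}_{\theta\in\mathbb R^d}$ be a class with cell exponent $\Lambda$ over a finite domain $\mathcal X$. There is an $(\varepsilon,\delta)$-differentially private algorithm that, given*
$$n=\tilde O\left(\frac{d^{1.5}\,\Lambda\,\log^*|\mathcal X|}{\alpha\varepsilon}\right)$$
*i.i.d. examples from a realizable distribution, returns with probability at least $1-\beta$ a parameter $\theta$ for which $h_\theta$ has error at most $\alpha$. For an arbitrary distribution, $\tilde O(\Lambda/\alpha^2)$ further examples give error within $\alpha$ of the best in the class. One may take:*

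1. *$\Lambda=O(d\log(2s\ell))$, if for each $x$ the label $h_\theta(x)$ is a function of the signs of $s$ polynomials in $\theta$ of degree at most $\ell$;*
2. *$\Lambda=O(dT)$, if for each $x$ the label is computed from $\theta$ by at most $T$ arithmetic operations and comparisons;*
3. *$\Lambda=O(dL\log(2U))$, for a ReLU network with $U$ units in $L$ layers and a thresholded output.*

Thresholds are a special case of item 1, so the factor $\log^*|\mathcal X|$ is necessary for small $\delta$ [ALMM19]. On a grid $\mathcal X=\{1,\dots,X\}^k$, a class containing the thresholds of one coordinate has Littlestone dimension at least $\lfloor\log_2X\rfloor$. For such a class, Theorem 2 is a bound of the conjectured form whenever $d$, $\Lambda$ and $k$ are polynomial in the VC dimension. We do not claim that the exponent of $d$ is optimal.

**Additional Works.** The closest work is that of Karni and Tsfadia [KT26]. They learn a hypothesis one part at a time and relabel the sample before each part, assuming that a private learner for each part is available. They supply such learners for halfspaces and for Boolean combinations of privately learnable classes. Theorem 2 matches their $d^{2.5}\log^*|\mathcal X|$ bound on halfspaces and removes the need for convexity.

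To our knowledge, the classes of Theorem 2 were previously covered in two ways. The generic bounds, $O(\log|\mathcal H|)$ [KLNRS08] and nearly linear in the Littlestone dimension [MY26], are at least logarithmic in the side of the grid once the class contains thresholds. Alternatively, one can treat each monomial as a new variable and apply the results on halfspaces and their combinations [ABMS20, KT26]. This gives an improper learner whose cost is polynomial in the number of monomials, which for a network is exponential in the number of layers.

We borrow several further ideas:

- Completing a prefix one coordinate at a time is due to [BMNS19].
- Feeding the solutions of random blocks to an interior point algorithm is due to [NTY25].
- Relabeling by a hidden hypothesis is due to [BNS15, ABMS20]. We use it before every coordinate, as in [KT26], and in the subsampled form of [LWY25].
- Analyzing a hidden, non-private choice by a coupling also appears in [KLMNS20], and bounding the mass at the boundary of an exponential mechanism's range appears in [BGSUZ21].
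- The components we count are those counted by zero-dimensional persistent Betti numbers, and Claim 10 is an elementary form of their stability [CEH07].

## 2 Preliminaries

### 2.1 Geometry

*Component* always means connected component. When a slice $F=F_y$ with $y\in\mathbb R^i$ and $i<d$ is understood, $\pi(\theta)=\theta_{i+1}$ denotes its first free coordinate. We use three elementary facts. A connected subset of a set $E$ that meets a component of $E$ lies inside that component. Two connected sets with a common point have a connected union. The image of a connected set under $\pi$ is an interval.

For every nonempty set $C$ that we encounter, we fix a representative $c(C)\in C$. It depends only on the set $C$, and not on the data that produced it.

**Fact 3.** *On any $n$ or fewer records, at most $K(n)$ patterns occur in a slice. Any subset of a slice defined by a condition on the pattern has at most $K(n)$ components.*

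Indeed, such a subset is a union of parts of the partition in Definition 1.

**Fact 4 ([BPR05]).** *For $m$ polynomials of degree at most $\ell$ on $\mathbb R^k$, the sets on which all their signs are prescribed have, in total, at most $\sum_{j\le k}\binom mj4^j\,\ell(2\ell-1)^{k-1}\le(10m\ell)^k$ components.*

The next proposition follows the usual VC dimension calculations [GJ95, BHLM19], counting components in place of patterns.

**Proposition 5.** *The three bounds on $\Lambda$ in Theorem 2 hold.*

*Proof.* Fix $n$ examples and a slice. Restricting a polynomial to the slice does not increase its degree or its number of variables.

For item 1, Fact 4 gives $K(n)\le(10ns\ell)^d$.

For item 2, the program has $2^{O(T)}$ execution paths on a fixed example. Each comparison tests the sign of a rational function of degree $2^{O(T)}$. So item 1 applies with $s,\ell=2^{O(T)}$.

For item 3, call the list of signs of all pre-activations in layers $1,\dots,l$, on all $n$ examples, the *$l$-signature* of $\theta$. Fix an $(l-1)$-signature, and replace each ReLU in the first $l-1$ layers by the identity or by zero, as the signature dictates. The pre-activations in layers $1,\dots,l$ become at most $nU$ polynomials of degree at most $L$. By induction over the layers, $\theta$ has a given $l$-signature extending the fixed one exactly when these polynomials take the signs listed in it. By Fact 4, all extensions of the fixed signature together occupy at most $B=(10nUL)^d$ connected sets. Hence there are at most $B^{L-1}$ different $(L-1)$-signatures, and the slice splits into at most $B^L$ connected sets of constant $L$-signature. The $L$-signature determines the labels, and $L\le U$. ∎

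### 2.2 Differential Privacy

Datasets $P,P'\in\mathcal Z^n$ are *neighbors* if they differ in one entry. An algorithm $\mathcal A$ is $(\varepsilon,\delta)$-differentially private (DP) if
$$\Pr[\mathcal A(P)\in O]\le e^\varepsilon\Pr[\mathcal A(P')\in O]+\delta$$
for all neighbors and all sets $O$ of outputs. Throughout the paper we write
$$\varepsilon_0=\frac{\varepsilon}{\sqrt{8d\ln(2/\delta)}},\qquad \delta_0=\frac{\delta}{2d},\qquad M=(2|\mathcal Z|+1)^nK .$$

**Theorem 6 (Advanced composition [DRV10]).** *An adaptive composition of $d$ algorithms, each $(\varepsilon_0,\delta_0)$-DP, is $(\varepsilon,\delta)$-DP.*

#### 2.2.1 Private One-Dimensional Primitives

We use two known algorithms on a finite public set $Y\subset\mathbb R$. Let $\lambda\ge\log^*|Y|$.

**Theorem 7 (Interior points [CLNSS23]; see [NTY25, Theorem 8]).** *For $\gamma\in(0,\frac12)$ there is an $N=O(\lambda\log^2(\lambda/\gamma))$ and a $(1,\gamma)$-DP algorithm from $Y^N$ to $Y$ whose output lies between its smallest and largest inputs with probability at least $1-\gamma$.*

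A function $g:Y\to\mathbb Z$ is *quasi-concave* if $g(x_2)\ge\min\{g(x_1),g(x_3)\}$ whenever $x_1\le x_2\le x_3$.

**Theorem 8 (Quasi-concave optimization [BNS13]).** *For $\eta,\gamma,\beta'\in(0,\frac12)$ there is an algorithm $\mathcal Q$ that receives a quasi-concave $g:Y\to\mathbb Z$ with maximum $0$ and satisfies the following.*

1. *If $\|g-g'\|_\infty\le1$, then $\Pr[\mathcal Q(g)\in O]\le e^\eta\Pr[\mathcal Q(g')\in O]+\gamma$ for every $O$.*
2. *With probability at least $1-\beta'$, its output $x\in Y$ has $g(x)\ge-\Delta^{\rm qc}$, where $\Delta^{\rm qc}=O\big(\frac{8^\lambda\lambda}{\eta}\log\frac{\lambda}{\beta'\gamma}\big)$.*

This is the RecConcave algorithm, which sees the data only through the values of $g$. We have translated $g$ so that its promised maximum is $0$.

### 2.3 Generalization

Let $\mathrm{err}(\theta)$ be the probability that a random record is not satisfied by $\theta$. Let $\widehat{\mathrm{err}}(\theta)$ be the corresponding fraction among $n$ i.i.d. records. By Fact 3, the classical uniform convergence bounds take the following form.

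**Fact 9 ([AB99, Chapters 4 and 5]).**

1. *With probability at least $1-4K(2n)e^{-t^2n/8}$, every $\theta$ has $|\mathrm{err}(\theta)-\widehat{\mathrm{err}}(\theta)|\le t$.*
2. *With probability at least $1-4K(2n)e^{-\alpha n/16}$, every $\theta$ with $\widehat{\mathrm{err}}(\theta)\le\alpha/2$ has $\mathrm{err}(\theta)\le\alpha$.*

## 3 Tools, Part 1: A Shifted Exponential Mechanism over Components

It is convenient to measure depth downwards from its maximum. Fix a slice $F$. A *landscape* is a function $v:F\to[0,\infty)$ that attains the value $0$ and whose regions
$$E_v(t)=\{\theta\in F:v(\theta)\le t\}$$
have at most $K$ components each. Given integers $0\le r\le R$, define
$$\mathcal C_r(v)=\{\text{components of }E_v(R+r)\text{ that meet }E_v(R-r)\}.$$
A member of $\mathcal C_r(v)$ contains a point $r$ levels deeper than the reference level $R$. It also stays separate from the other members until $r$ levels shallower than $R$.

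> **Algorithm 1: SelectComponent**
>
> **Input:** a landscape $v$; parameters $\eta>0$ and $0<\gamma\le\min\{\eta,\frac12\}$.
>
> 1. Set $R=\lceil\ln(K/\gamma)/\eta\rceil$ and $Z(v)=\sum_{r=0}^Re^{\eta r}|\mathcal C_r(v)|$.
> 2. Draw a pair $(r,C)$ with $0\le r\le R$ and $C\in\mathcal C_r(v)$, with probability $e^{\eta r}/Z(v)$.
> 3. Return $C$.

We write $\mathsf{Sel}(v)$ for the output. It is always a nonempty connected subset of $E_v(2R)$. Since $v$ attains $0$, the collection $\mathcal C_R(v)$ is nonempty, and therefore
$$Z(v)\ge e^{\eta R}\ge K/\gamma. \tag{1}$$

Neighboring landscapes need not share any component. They do match after a shift of the index.

**Claim 10.** *Let $v,v'$ be landscapes with $\|v-v'\|_\infty\le1$, and let $1\le r\le R$. There is an injection $\phi_r:\mathcal C_r(v)\to\mathcal C_{r-1}(v')$ with $\phi_r(C)\subseteq C$ for every $C$.*

*Proof.* Given $C\in\mathcal C_r(v)$, choose $\theta\in C$ with $v(\theta)\le R-r$. Then
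$$v'(\theta)\le R-(r-1)\le R+(r-1).$$
Let $\phi_r(C)$ be the component of $E_{v'}(R+r-1)$ containing $\theta$. The point $\theta$ witnesses that $\phi_r(C)\in\mathcal C_{r-1}(v')$.

Since $E_{v'}(R+r-1)\subseteq E_v(R+r)$, the set $\phi_r(C)$ is a connected subset of $E_v(R+r)$. It meets the component $C$, so it lies inside $C$. Distinct members of $\mathcal C_r(v)$ are disjoint, so their images are distinct. ∎

**Theorem 11.** *Let $v,v'$ be landscapes with $\|v-v'\|_\infty\le1$. Let $\mathcal B,\mathcal B'$ be randomized procedures and $O$ a set of outputs. Suppose that*
$$\Pr[\mathcal B(C)\in O]\le e^\eta\Pr[\mathcal B'(C')\in O]+\gamma$$
*whenever $C$ is a possible value of $\mathsf{Sel}(v)$, $C'$ is a possible value of $\mathsf{Sel}(v')$, and $C'\subseteq C$. Then*
$$\Pr[\mathcal B(\mathsf{Sel}(v))\in O]\le e^{4\eta}\Pr[\mathcal B'(\mathsf{Sel}(v'))\in O]+2\gamma .$$

*Proof.* Write $Z=Z(v)$ and $Z'=Z(v')$. We first compare these normalizers. The term $r=0$ of $Z'$ is at most $K$. For the other terms, apply Claim 10 with the roles of $v$ and $v'$ exchanged. Using (1) and $\gamma\le\eta$,
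$$Z'\le K+e^\eta Z\le(\gamma+e^\eta)Z\le e^{2\eta}Z .$$

Next, set aside the term $r=0$ on $v$, and match every other term through $\phi_r$:
$$
\begin{aligned}
Z\cdot\Pr[\mathcal B(\mathsf{Sel}(v))\in O]
&\le K+\sum_{r=1}^R\ \sum_{C\in\mathcal C_r(v)}e^{\eta r}\Big(e^\eta\Pr[\mathcal B'(\phi_r(C))\in O]+\gamma\Big)\\
&\le K+\gamma Z+e^{2\eta}\sum_{r=0}^{R-1}\ \sum_{C'\in\mathcal C_r(v')}e^{\eta r}\Pr[\mathcal B'(C')\in O]\\
&\le K+\gamma Z+e^{2\eta}Z'\cdot\Pr[\mathcal B'(\mathsf{Sel}(v'))\in O].
\end{aligned}
$$
The second line uses the injectivity of $\phi_r$. Dividing by $Z$, and using $K/Z\le\gamma$ and $Z'/Z\le e^{2\eta}$, completes the proof. ∎

**Comment.** Both ends of the window are needed. If the shallow level were fixed, one record could split a component into $K$ pieces, which would then receive almost all the probability. If the deep level were fixed, one record could disqualify all components but one. Moving both levels by one step absorbs both effects.

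## 4 Tools, Part 2: Coordinate Completion for Any Low-Sensitivity Objective

In this section $q_P:\mathbb R^d\to\mathbb Z$ is any bounded objective with $\|q_P-q_{P'}\|_\infty\le1$ for neighbors $P,P'$. Depth is one example. For a prefix $y$, let
$$\kappa^*_P(y)=\max_{\theta\in F_y}q_P(\theta).$$
A *completion step with loss $\Delta_0$* is an algorithm that, for every fixed prefix $y$ of length less than $d$:

- is $(\varepsilon_0,\delta_0)$-DP and has a finite range; and
- with probability at least $1-\beta/d$, returns an $x\in\mathbb R$ with $\kappa^*_P(y\circ x)\ge\kappa^*_P(y)-\Delta_0$, where $\circ$ denotes concatenation.

**Proposition 12.** *A completion step with loss $\Delta_0$ yields an $(\varepsilon,\delta)$-DP algorithm that, with probability at least $1-\beta$, returns a $\theta$ with $q_P(\theta)\ge\max q_P-d\Delta_0$.*

*Proof.* Start from the empty prefix and apply the step $d$ times, appending each output to the prefix. Privacy follows from Theorem 6. By a union bound, all steps succeed with probability at least $1-\beta$. Their losses add up, and the last slice is a single point. ∎

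Now suppose that every region $\{q_P\ge\kappa\}$ meets every slice in at most $K$ components. Fix $F=F_y$. Then
$$v_P=\tfrac12\big(\kappa^*_P(y)-q_P\big)$$
is a landscape on $F$, and $\|v_P-v_{P'}\|_\infty\le1$ for neighbors.

Set $\eta=\varepsilon_0/4$ and $\gamma=\min\{\eta,\delta_0/2\}$, and let $R$ be as in Algorithm 1. Let $Y$ be the set of all values $\pi(c(C))$, where $C$ ranges over the components of $E_{v_P}(2R)$ and $P$ ranges over *all* of $\mathcal Z^n$. This set does not depend on the input, and $|Y|\le|\mathcal Z|^nK\le M$.

> **Algorithm 2: Completion for a Low-Sensitivity Objective**
>
> **Input:** a dataset $P$; a prefix $y$.
>
> 1. Draw $C=\mathsf{Sel}(v_P)$ with parameters $\eta,\gamma$.
> 2. For each integer $t\ge2R$, let $C^{t}$ be the component of $E_{v_P}(t)$ that contains $C$.
> 3. For $x\in Y$, set $g(x)=2R-\min\{t\ge 2R:x\in\pi(C^{t})\}$.
> 4. Return $\mathcal Q(g)$, run with parameters $\eta,\gamma$ and $\beta'=\beta/d$.

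**Theorem 13.** *Algorithm 2 is a completion step with loss $4R+2\Delta^{\rm qc}$. Hence $q_P$ can be maximized under $(\varepsilon,\delta)$-DP, with probability at least $1-\beta$, up to an additive error of*
$$\tilde O\left(\frac{d^{1.5}}{\varepsilon}\Big(\ln K+2^{O(\log^*M)}\Big)\right).$$

*Proof.* We first check that $g$ is a valid input to $\mathcal Q$. It is finite, because $q_P$ is bounded and so $C^t=F$ for large $t$. Its superlevel sets are the traces on $Y$ of the intervals $\pi(C^t)$, so it is quasi-concave. It is at most $0$, and it equals $0$ at $\pi(c(C^{2R}))\in Y$.

For privacy, let $P,P'$ be neighbors, and let $C'\subseteq C$ be possible selections on $P'$ and $P$ respectively. Let $C'^{\,t}$ and $g'$ be the objects built from $P'$ and $C'$.

- The set $C^t$ is connected, lies in $E_{v_{P'}}(t+1)$, and contains $C'$. Hence $C^t\subseteq C'^{\,t+1}$.
- The set $C'^{\,t}$ is connected, lies in $E_{v_P}(t+1)$, and meets $C$. Hence $C'^{\,t}\subseteq C^{t+1}$.

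Thus $\|g-g'\|_\infty\le1$, and Theorem 8 supplies the hypothesis of Theorem 11. The step is therefore $(4\eta,2\gamma)$-DP, and so $(\varepsilon_0,\delta_0)$-DP.

For utility, with probability at least $1-\beta/d$ the output satisfies $g(x)\ge-\Delta^{\rm qc}$. Then some $\theta\in F$ has $\pi(\theta)=x$ and $v_P(\theta)\le2R+\Delta^{\rm qc}$. This means that $q_P(\theta)\ge\kappa^*_P(y)-4R-2\Delta^{\rm qc}$. The last assertion follows from Proposition 12. ∎

**Comment.** Cohen et al. [CLNSS23] reduce the dependence on $\lambda$ in Theorem 8 to $\tilde O(2^\lambda)$, and show that this is optimal for general quasi-concave objectives. A linear dependence on $\log^*$ must therefore use more than low sensitivity.

## 5 Private Maximization of Depth with Nearly Linear Log-Star Loss

From now on $q_P(\theta)=|\{i:\theta\in A_{z_i}\}|$ is the depth of $\theta$ in $P=(z_1,\dots,z_n)$, and $K=K(n)$. Our aim is to replace quasi-concave optimization by the cheaper interior point algorithm. For this we need $N$ numbers such that one record affects only one of them, and such that every value between two of them has a deep completion. Random blocks of records will give the first property, and a common hidden component will give the second.

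### 5.1 The Algorithm

Set
$$\gamma=\frac{\beta\delta}{3d},\qquad p=\frac{\varepsilon_0}{120},\qquad R=\lceil\ln(K/\gamma)\rceil,$$
and let $N$ be given by Theorem 7 for $\lambda=\log^*M$.

Fix $F=F_y$. A *signed list* is a sequence of length $n$, each of whose entries is either blank or a pair $(z,a)\in\mathcal Z\times\{0,1\}$. A parameter $\theta$ *violates* the entry $(z,a)$ if $\mathbf 1[\theta\in A_z]\ne a$. For every signed list, consider the set of $\theta\in F$ that violate at most $2R$ of its entries. Let $Y$ consist of the values $\pi(c(C))$, over all components $C$ of all these sets. The set $Y$ does not depend on the input. There are $(2|\mathcal Z|+1)^n$ signed lists, so $|Y|\le M$ by Fact 3.

> **Algorithm 3: Completion for Depth**
>
> **Input:** a dataset $P=(z_1,\dots,z_n)$; a prefix $y$.
>
> 1. Independently for each $i$, set $b_i=0$ with probability $1-p$, and otherwise draw $b_i$ uniformly from $\{1,\dots,N\}$. Let $I_j=\{i:b_i=j\}$ and $I=I_1\cup\dots\cup I_N$.
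> 2. For each pattern $\sigma\in\{0,1\}^I$ that occurs in $F$ on the records indexed by $I$, let $Q(\sigma)$ be the largest value of $q_P(\theta)$ among the $\theta\in F$ with that pattern. Draw $\sigma$ with probability proportional to $e^{pQ(\sigma)}$.
> 3. For $\theta\in F$, let $v_j(\theta)=|\{i\in I_j:\mathbf 1[\theta\in A_{z_i}]\ne\sigma_i\}|$, and let $v=v_1+\dots+v_N$.
> 4. Draw $C=\mathsf{Sel}(v)$ with parameters $\eta=1$ and $\gamma$.
> 5. For each $j$, let $C_j$ be the component of $G_j=\{\theta\in F:v_j(\theta)\le2R\}$ that contains $C$. Set $x_j=\pi(c(C_j))$.
> 6. Run the algorithm of Theorem 7 on $(x_1,\dots,x_N)\in Y^N$ and return its output.

Every step is well defined on every input. The function $v$ attains $0$ because $\sigma$ occurs in $F$, so it is a landscape by Fact 3. Since $v_j\le v$, we have
$$C\subseteq E_v(2R)\subseteq G_j\qquad\text{for all }j. \tag{2}$$
As $C$ is connected and nonempty, it lies in exactly one component of $G_j$. Finally, $G_j$ is one of the sets used to define $Y$, so $x_j\in Y$.

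### 5.2 Privacy

Fix an index $i^*$, and fix the values $b_i$ for all $i\ne i^*$. For $0\le j\le N$, let $\mu_j$ be the output distribution of Algorithm 3 on $P$ when $b_{i^*}=j$. We first show that placing $i^*$ in a block cannot make any event much more likely.

**Claim 14.** *For every $j\ge1$ and every set $O$ of outputs, $\mu_j(O)\le2e^4\mu_0(O)+2\gamma$.*

*Proof.* We mark the objects of the run with $b_{i^*}=j$ by a superscript $+$, so that $I^+=I\cup\{i^*\}$. Both runs compute scores from the same function $q_P$.

*The pattern.* Every pattern $\sigma^+$ that occurs on $I^+$ restricts to a pattern $\sigma$ that occurs on $I$. Conversely, each such $\sigma$ has one or two extensions that occur. Every extension has $Q^+(\sigma^+)\le Q(\sigma)$, and at least one has equality. So the normalizer in Step 2 is at least as large in the $+$ run as in the other run, while the extensions of $\sigma$ have total weight at most $2e^{pQ(\sigma)}$. Therefore
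$$\Pr[\text{the }+\text{ run draws an extension of }\sigma]\le2\Pr[\text{the other run draws }\sigma]. \tag{3}$$

*The component.* Now fix $\sigma$ and an extension $\sigma^+$. Then $v\le v^+\le v+1$. For every block $l\ne j$ we have $v_l^+=v_l$, and so $G_l^+=G_l$.

Let $C^+$ and $C$ be possible selections on $v^+$ and $v$ with $C\subseteq C^+$. For $l\ne j$, the connected set $C^+$ lies in $G_l$ by (2). The component of $G_l$ that contains $C^+$ also contains $C$. Thus $C_l^+=C_l$, and hence $x_l^+=x_l$.

The two inputs to Step 6 therefore differ at most in entry $j$. By Theorem 7, Steps 5 and 6 satisfy the hypothesis of Theorem 11 with $\eta=1$. We conclude that
$$\Pr[\text{output}\in O\mid\sigma^+]\le e^4\Pr[\text{output}\in O\mid\sigma]+2\gamma,$$
where the left side refers to the $+$ run and the right side to the other run. Averaging over $\sigma^+$ and applying (3) proves the claim. ∎

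**Lemma 15.** *For every prefix $y$, Algorithm 3 is $(\varepsilon_0,\delta_0)$-DP.*

*Proof.* Let $P$ and $P'$ differ at index $i^*$, and fix $b_i$ for all $i\ne i^*$. Let $\mu$ and $\mu'$ be the resulting output distributions on $P$ and $P'$. Define $\mu_j'$ from $P'$ as $\mu_j$ was defined from $P$. By Claim 14 and $2e^4<110$,
$$\mu(O)=(1-p)\mu_0(O)+\frac pN\sum_{j=1}^N\mu_j(O)\le(1+109p)\,\mu_0(O)+2p\gamma .$$

When $b_{i^*}=0$, the same patterns occur for $P$ and $P'$, and their scores differ by at most $1$. Steps 3 to 6 do not read record $i^*$. As for the usual exponential mechanism [MT07], this gives $\mu_0(O)\le e^{2p}\mu_0'(O)$.

Finally, $\mu'(O)\ge(1-p)\mu_0'(O)\ge e^{-2p}\mu_0'(O)$. Combining the three inequalities,
$$\mu(O)\le e^{113p}\mu'(O)+2p\gamma\le e^{\varepsilon_0}\mu'(O)+\delta_0 .$$
Averaging over the values $b_i$ with $i\ne i^*$ completes the proof. ∎

### 5.3 Utility

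**Lemma 16.** *With probability at least $1-3\gamma$, the output $x$ of Algorithm 3 satisfies $\kappa^*_P(y\circ x)\ge\kappa^*_P(y)-\Delta_0$, where $\Delta_0=\frac Np(17R+8\ln N)$.*

*Proof.* Say that $\theta$ and $\theta'$ *disagree* on a record if exactly one of them satisfies it. Let $\tau=\frac{8N}p(2R+\ln N)$. We consider three events.

(a) *Any $\theta,\theta'\in F$ that disagree on more than $\tau$ records of $P$ disagree on more than $2R$ records of every block.* For a fixed pair and a fixed block, the number of disagreements in the block is binomial with mean $m\ge\tau p/N=16R+8\ln N$. By the Chernoff bound, it is at most $2R\le m/2$ with probability at most
$$e^{-m/8}\le\frac{e^{-2R}}N\le\frac{\gamma^2}{K^2N}.$$
The event depends on $\theta,\theta'$ only through their patterns on $P$. A union bound over at most $K^2$ pairs of patterns and $N$ blocks shows that (a) fails with probability at most $\gamma$.

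(b) *The drawn pattern has $Q(\sigma)\ge\kappa^*_P(y)-R/p$.* Whatever $I$ is, there are at most $K$ patterns, and the largest score is $\kappa^*_P(y)$. So (b) fails with probability at most $Ke^{-R}\le\gamma$.

(c) *There are blocks $j,l$ with $x_j\le x\le x_l$.* By Theorem 7, this fails with probability at most $\gamma$.

Suppose that all three events hold. Both $C_j$ and $C_l$ contain $C$, so their union is connected. Its image under $\pi$ is an interval containing $x_j$ and $x_l$, and hence $x$. Choose $\theta\in C_j\cup C_l$ with $\pi(\theta)=x$, and assume without loss of generality that $\theta\in C_j\subseteq G_j$.

Let $\theta^*\in F$ have pattern $\sigma$ on $I$ and depth $Q(\sigma)$. Then $\theta$ and $\theta^*$ disagree on $v_j(\theta)\le2R$ records of block $j$. By (a), they disagree on at most $\tau$ records of $P$. Together with (b), this gives
$$q_P(\theta)\ge Q(\sigma)-\tau\ge\kappa^*_P(y)-\frac Rp-\tau\ge\kappa^*_P(y)-\Delta_0 .$$
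Since $\theta\in F_{y\circ x}$, the lemma follows. ∎

As $3\gamma\le\beta/d$, Lemmas 15 and 16 show that Algorithm 3 is a completion step. Proposition 12 now gives a guarantee that holds for every dataset, with no feasibility assumption.

**Theorem 17.** *Let $\{A_z\}_{z\in\mathcal Z}$ have cell number $K=K(n)$. There is an $(\varepsilon,\delta)$-DP algorithm that, on every $P\in\mathcal Z^n$, returns with probability at least $1-\beta$ a $\theta$ with $q_P(\theta)\ge\max q_P-\Delta$, where*
$$\Delta=O\left(\frac{d^{1.5}\sqrt{\log(1/\delta)}}{\varepsilon}\cdot N\log\frac{KNd}{\beta\delta}\right),\qquad N=O\left(\log^*M\cdot\log^2\frac{d\log^*M}{\beta\delta}\right).$$

### 5.4 From Depth to Learning

*Proof of Theorem 2.* Run the algorithm of Theorem 17 on the sample, with $\beta/2$ in place of $\beta$, and output $h_\theta$. Privacy holds for all inputs.

We have $\ln K\le\Lambda\ln(2n)$ and $\ln M\le n\ln(5|\mathcal X|)+\Lambda\ln(2n)$. It follows that
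$$\log^*M\le\log^*|\mathcal X|+\log^*(n\Lambda)+O(1).$$
Hence $\Delta$ is at most $\tilde O(d^{1.5}\Lambda\log^*|\mathcal X|/\varepsilon)$ times a fixed power of $\log(2n)$. So $\Delta\le\alpha n/2$ holds for all $n$ above a threshold of the order stated in the theorem. For such $n$, with probability at least $1-\beta/2$,
$$\widehat{\mathrm{err}}(\theta)\le\min_{\theta'}\widehat{\mathrm{err}}(\theta')+\alpha/2 .$$

In the realizable case the minimum is $0$. By Fact 9(2), once $n$ exceeds a threshold of order $\tilde O(\Lambda/\alpha)$, we get $\mathrm{err}(\theta)\le\alpha$ except with a further probability of $\beta/2$.

In the agnostic case, apply Fact 9(1) with $t=\alpha/4$. This needs $\tilde O(\Lambda/\alpha^2)$ examples, and bounds the excess error by $\alpha/2+2\cdot\alpha/4=\alpha$.

The bounds on $\Lambda$ were proved in Proposition 5. ∎

**Comment.** The linear dependence on $\ln K$ in Theorem 17 cannot be improved in general. Split the real line into $2^k$ intervals, and assign to them all the labelings of $k$ points. This class has $d=1$ and $K\le2^k$, and it requires $\Omega(k)$ examples even without privacy.

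## 6 Conclusions, Applications and Open Problems

Our learner repeats four operations for each of the $d$ coordinates:

1. Relabel a random subsample by a hidden, nearly optimal hypothesis.
2. Select a hidden component that persists over a window of depths.
3. Let each block report one coordinate from its own component around the hidden one.
4. Release a private interior point of the reports.

Only the last operation publishes anything, and the only geometric input is the number of cells.

**Applications.** The same argument covers several further settings.

- *Finite classes over arbitrary domains.* Let $\mathcal H$ be a finite subclass of a family with $d$ parameters and cell exponent $\Lambda$, over a possibly infinite domain. An example is a network with finite-precision weights and real inputs. Map each $x$ to a fixed representative $\rho(x)$ that receives the same labels from all of $\mathcal H$. At most $2^{|\mathcal H|}$ representatives are needed. Apply Theorem 2 to the examples $(\rho(x),b)$ and output $h_\theta\circ\rho$. This learns $\mathcal H$, improperly, with $\log^*|\mathcal H|$ in place of $\log^*|\mathcal X|$.

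- *Real-valued losses.* Let $f_\theta(x)\in[0,1]$ be a loss, and let $m=\lceil1/\alpha\rceil$. Attach to each example an independent uniform $u\in\{1/m,\dots,1\}$, and set $A_{(x,u)}=\{\theta:f_\theta(x)<u\}$. Given $x$, the record is unsatisfied with probability $\lfloor mf_\theta(x)\rfloor/m$, which is within $\alpha$ of the loss. So the agnostic bound of Theorem 2, with $\Lambda$ the cell exponent of these sets, gives excess risk $2\alpha$. This covers, for instance, ReLU regression with a clipped squared loss.

- *Sigmoid and softmax networks.* Suppose that $\{(\theta,x):h_\theta(x)=1\}$ is definable in an o-minimal expansion of the real field. This holds for any fixed architecture built from arithmetic, comparisons and exponentials [Wil96]. Such a set is a Boolean combination of finitely many closed definable sets. Their fibers and the hyperplanes $\{\theta_i=a\}$ all belong to one closed definable family. Basu [Bas10, Section 2.1] proves that an arrangement of $m$ members of such a family has $O(m^d)$ connected cells. Hence $K(n)=O(n^d)$, and Theorem 2 applies. Here the constant depends on the architecture, and we do not bound it explicitly.

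**Open Problems.** The first is the exponent of $d$. One factor of $d$ in our bound comes from adding up the losses of the coordinates, and a factor of $\sqrt d$ comes from composition. We do not know whether $\tilde O(\Lambda\log^*|\mathcal X|)$ examples always suffice.

Second, for an arbitrary subclass of a semi-algebraic family, our bound involves $\log^*|\mathcal X|$ or $\log^*|\mathcal H|$. These can be much larger than the $\log^*$ of the subclass's Littlestone dimension. Whether they can be replaced by that quantity remains open.

Finally, our algorithms enumerate the cells of an arrangement. It would be useful to obtain a comparable guarantee from polynomially many calls to a non-private optimizer.
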